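\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\be}{\mathsf{o}}
\newcommand{\en}{\mathsf{t}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\title{Hyperbolic duality and opposite categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nekrashevych's duality theorem for hyperbolic
groupoids. We show that every hyperbolic groupoid is equivalent to the
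groupoid of fractions of a category of a special kind, which we call almost
free. The axioms of these categories do not distinguish left from right, and
the dual groupoid is the groupoid of the opposite category.

The proof covers minimal groupoids and, more generally, groupoids with locally
diagonal geodesic quasi-flow. It needs no quasi-cocycles and no theory of
Smale quasi-flows.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A hyperbolic group in the sense of M.~Gromov~\cite{Gr} is hyperbolic in two
ways. Its Cayley graph is negatively curved in the large, and its action on
the boundary is expanding in the small. V.~Nekrashevych~\cite{N} made this
combination the definition of a \emph{hyperbolic groupoid}. The class also
contains the groupoids of expanding coverings and the Ruelle groupoids of
Smale spaces. His main theorem says that hyperbolic groupoids come in dual
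pairs, each acting on the boundaries of the Cayley graphs of the other.

Our aim is a short proof of this theorem. The model is a shift of finite type.
The category of finite paths in a finite directed graph acts from the left on
right-infinite paths, and from the right on left-infinite paths. These actions
generate two mutually dual groupoids, so that duality is reversal of arrows.
We show that the general case is the same, once freeness of the category is
slightly relaxed.

\subsection{Main definitions and results}

All groupoids below are groupoids of germs of pseudogroups acting on locally
compact metrizable spaces. A germ $g$ has origin $\be(g)$ and target $\en(g)$.
We put $\G_x=\be^{-1}(x)$, $\G_x^X=\G_x\cap\en^{-1}(X)$, and
$\G|_X=\be^{-1}(X)\cap\en^{-1}(X)$. A \emph{transversal} is a set that meets
every orbit. Two groupoids are \emph{equivalent} if they are restrictions of
one groupoid to open transversals. A groupoid is \emph{minimal} if its orbits
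are dense.

A \emph{compact generating pair} $(S,X)$ consists of a compact set $X$
containing an open transversal and a compact generating set $S$ of $\G|_X$
whose word length $|g|$ is bounded on compact sets. The \emph{Cayley graph}
$\G(x,S)$ has vertex set $\G_x^X$, and an edge from $g$ to $sg$ for $s\in S$.
The distance between vertices $g,h$ is $|gh^{-1}|$. A \emph{forward} path
follows the direction of the edges, and a \emph{backward} path goes against it.

\begin{defi}[\cite{N}]\label{d:hyp}
A Hausdorff groupoid $\G$ is \emph{hyperbolic} if it has a compact generating
pair $(S,X)$ with $\be(S)=\en(S)=X$ and a metric $d$ on a neighborhood of $X$
such that:
\begin{enumerate}
\item the pseudogroup acts by locally Lipschitz maps, and for some $\lambda<1$
all elements of $S$ are germs of $\lambda$-contractions;
\item the graphs $\G(x,S)$ are $\delta$-hyperbolic for a common $\delta$;
\item the infinite backward paths are quasi-geodesics with common constants,
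and those in $\G(x,S)$ all converge to one boundary point $\omega_x$.
\end{enumerate}
We put $\partial\G_x=\partial\G(x,S)\setminus\{\omega_x\}$.
\end{defi}

Call a sequence $h_n\in\G_x$ \emph{tame} if its targets lie in a compact set.
Then $k_nh_n\in\G_x^X$ for suitable $k_n$ from a compact subset of $\G$. We say
that $h_n$ converges to a boundary point if $k_nh_n$ does; the choice of $k_n$
does not matter.

\begin{defi}[\cite{N}]\label{d:dual}
Let $U$ be an open subset of $\G_x^X\cup\partial\G(x,S)$. An \emph{asymptotic
morphism} is a map $\Phi$ that sends the vertices in $U$ to $\G_y$ and the
boundary points in $U$ to $\partial\G(y,S)$, and has the following properties.
Whenever vertices $g_n\in U$ converge to a boundary point $\zeta\in U$,
\begin{enumerate}
\item[(i)] $\Phi(g_n)\to\Phi(\zeta)$;
\item[(ii)] if $k_n\to k$ in $\G|_X$ and $\be(k_n)=\en(g_n)$, then
$\Phi(k_ng_n)\Phi(g_n)^{-1}\to k$.
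\end{enumerate}
The \emph{dual groupoid} $\G^\top$ consists of the germs of the maps that
asymptotic morphisms induce on open subsets of $\bigsqcup_x\partial\G_x$.
\end{defi}

In~\cite{N} condition (ii) is imposed for $k_n\in S$. This amounts to the same,
since a convergent sequence has bounded word length. We shall prove along the
way that $\G^\top$ is a groupoid, and that its equivalence class depends only
on that of $\G$.

\begin{theorem}[Nekrashevych]\label{t:main}
Let $\G$ be a hyperbolic groupoid that is minimal or, more generally, has
locally diagonal geodesic quasi-flow. Then $\G^\top$ is a hyperbolic groupoid
with the same property, and $(\G^\top)^\top$ is equivalent to $\G$. If $\G$ is
minimal, one may replace $\G^\top$ by its restriction to any single boundary
$\partial\G_x$.
\end{theorem}

Local diagonality is recalled in Subsection~\ref{ss:diag}, which the minimal
case does not need.

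Arrows of a category are composed like maps. We write $p\le q$, and call $p$ a
\emph{left divisor} of $q$, if $q=pw$ for some arrow $w$.

\begin{defi}\label{d:free}
Let $\C$ be a cancellative category with finitely many objects, each of which
is the source of a non-identity arrow and the range of one. We call $\C$
\emph{almost free} if the following conditions hold.
\begin{enumerate}
\item[(C1)] Every arrow $u$ has only finitely many factorizations into
non-identity arrows. We denote the largest number of factors by $\nu(u)$.
\item[(C2)] If $paq=p'a'q'$ and $\nu(a),\nu(a')\ge2$, then $p\le p'a'$ or
$p'\le pa$.
\item[(C3)] There is a finite set $E_0$ of non-identity arrows that contains
all factors, except possibly the first and the last, of every longest
factorization.
\end{enumerate}
\end{defi}

Condition (C2) says that, of two blocks in the same product, one begins before
the other ends. In its setting, cancellation shows that $p'a'=pw$ is equivalent
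to $aq=wq'$. Hence \emph{the opposite category $\C^\op$ is almost free too}.

The category $\C$ acts from the left on a space $A$ of right-infinite products,
and from the right on a space $B$ of left-infinite products. Let $\G(\C)$ be
the groupoid of germs generated by the first action; the second one generates
$\G(\C^\op)$. We call $\C$ \emph{left rigid} if arrows that agree on a non-empty
open subset of $A$ are equal, and \emph{right rigid} if the same holds for $B$.

\begin{theorem}\label{t:cat}
Let $\C$ be a left rigid almost free category.
\begin{enumerate}
\item The groupoid $\G(\C)$ is hyperbolic.
\item Its dual is equivalent to $\G(\C^\op)$.
\item Its geodesic quasi-flow is locally diagonal if and only if $\C$ is right
rigid. If $\G(\C)$ is minimal, then $\C$ is right rigid.
\end{enumerate}
Every hyperbolic groupoid is equivalent to $\G(\C)$ for such a category $\C$.
\end{theorem}

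Theorem~\ref{t:main} thus comes down to the identity $(\C^\op)^\op=\C$.

The only earlier proof that we know is the one in~\cite{N}, summarized
in~\cite{N2}. It grades $\G$ by a Busemann quasi-cocycle, constructs a local
product structure on the union of the boundaries, and recognizes the resulting
groupoid as a Smale quasi-flow. It then shows that both projections of any
Smale quasi-flow are hyperbolic, and that each of them determines the
quasi-flow. We avoid these steps, and we do not reprove the results of~\cite{N}
on Smale quasi-flows and gradings.

Several ideas come from~\cite{N}, although no result of that memoir is used as
a step in the proof. The maps $pg\mapsto ph$ of Subsection~\ref{ss:dual} are
the maps $R_g^h$ defined there. Lemma~\ref{l:crit} is a variant of the
hyperbolicity criterion in~\cite[\S1.2]{N}, with a different proof.
Lemma~\ref{l:words}(b) is the ladder argument of~\cite[\S\S2.4, 3.6]{N}, and
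the use of nowhere dense sets of fixed points in Proposition~\ref{p:min}
follows~\cite[\S4.7]{N}.

Condition (C2) is a weak form of Levi's lemma on free monoids~\cite{Le}. Monoids
satisfying the exact form were related to self-similar groups by M.~Lawson and
A.~Wallis~\cite{LW}. Directed hereditary sets of arrows serve as points in
J.~Spielberg's groupoid of a category~\cite{Sp}, whose unit space, unlike ours,
is always totally disconnected. Other realizations of \'etale groupoids by
fractions are given in~\cite{La}. Our metric on $A$ is an analogue of
D.~Fried's metric on a Smale space~\cite{Fried}.

\subsection{Structure of the paper}

Section~\ref{s:prelim} collects facts on hyperbolic graphs and Cayley graphs.
In Section~\ref{s:free} we prove parts (1) and (2) of Theorem~\ref{t:cat}. In
Section~\ref{s:coding} we construct an almost free category from a hyperbolic
groupoid. Section~\ref{s:duality} contains the proofs of part (3) and of
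Theorem~\ref{t:main}. We end with two examples.

\section{Technical preliminaries}\label{s:prelim}

\subsection*{Notation and terminology}

We identify an element $F$ of a pseudogroup with the set of its germs $(F,x)$,
and a point with the unit at that point. We write $Fg$ for $(F,\en(g))g$. We
call $F$ \emph{extendable} if its closure is a compact subset of another
element, denoted $\wh F$. A groupoid is Hausdorff exactly when its units form a
closed set.

The open ball of radius $r$ about $x$ is $O(x,r)$. Given $(S,X)$, we write
$S^*$ for the set of products of elements of $S$, units included, and $N_R$ for
the compact set $\{k\in\G|_X:|k|\le R\}$.

\subsection{Hyperbolic graphs}

We use the following standard facts on $\delta$-hyperbolic graphs of bounded
degree; see~\cite[Ch.~III.H]{BH} and~\cite{GH}. Quasi-geodesics with the same
ends, finite or at infinity, are within a Hausdorff distance that depends only
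on the constants (the Morse lemma), and quasi-geodesic triangles are uniformly
thin. Quasi-isometries induce homeomorphisms of boundaries. The Gromov product
$(a|b)$ extends to the boundary, and $a_n\to\zeta$ means
$(a_n|\zeta)\to\infty$. Up to a bounded error, $(a|b)$ is the distance from the
base point to a quasi-geodesic joining $a$ to $b$. After increasing $\delta$,
we have
\begin{equation}\label{e:delta}
(a|c)\ge\min\{(a|b),(b|c)\}-\delta
\end{equation}
for all vertices and boundary points.

We also quote two general results.

\emph{Bowditch's criterion} (\cite[Proposition~3.1]{Bo}, after~\cite{MS}).
Suppose that any two vertices $g,h$ of a connected graph lie in a chosen
connected subgraph $L(g,h)$. Suppose that $L(g,h)$ always lies in the
$M$-neighborhood of $L(g,f)\cup L(f,h)$, and has diameter at most $M$ when $g$
and $h$ are equal or adjacent. Then the graph is hyperbolic, with a constant
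depending only on $M$.

\emph{Frink's lemma} (\cite{Frink}; see also~\cite{Sch}). Let $\varrho\ge0$ be
a symmetric function that vanishes exactly on the diagonal and satisfies
$\varrho(x,z)\le2\max\{\varrho(x,y),\varrho(y,z)\}$. Then the infimum $d(x,y)$
of $\sum\varrho(x_i,x_{i+1})$ over finite chains from $x$ to $y$ is a metric,
and $\varrho/4\le d\le\varrho$.

\begin{lemma}\label{l:crit}
Consider a connected graph and a family of infinite paths in it, called rays.
Assume that every vertex starts a ray, that tails of rays are rays, and that
the rays are uniform quasi-geodesics. Assume also that there are a number
$\rho$ and a function $n(\cdot)$ with the following property.
\begin{itemize}
\item[$(*)$] If rays $(g_i)$ and $(h_j)$ start at distance at most $M$, then
each $g_i$ with $i\ge n(M)$ is within $\rho$ of some $h_j$.
\end{itemize}
Then the graph is hyperbolic, with a constant depending only on these data, and
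all rays converge to the same point.
\end{lemma}

\begin{proof}
Fix a ray $r_g=(g_0,g_1,\dots)$ from each vertex $g$, and put $n=n(2\rho)$.
Let $\sigma(g,h)$ be the initial segment of $r_g$ that ends at the first vertex
within $\rho$ of $r_h$. Let $L(g,h)$ consist of $\sigma(g,h)$, $\sigma(h,g)$,
and a geodesic joining their ends $g_i$ and $h_j$.

This geodesic has bounded length. Indeed, $g_i$ is within $\rho$ of some
$h_{j'}$ with $j'\ge j$, and $h_j$ is within $\rho$ of some $g_{i'}$ with
$i'\ge i$. By $(*)$ for the tails at $g_i$ and $h_{j'}$, the vertex $g_{i'+n}$
is within $\rho$ of some $h_m$ with $m\ge j'$. Then $h_m$ is within $2\rho+n$
of $h_j$. This bounds $m-j$, and hence $j'-j$.

For equal or adjacent $g,h$ the two segments have length at most $n(1)$, so
$L(g,h)$ has bounded diameter. Now let $f$ be a third vertex, and let
$g_l\in\sigma(g,h)$ be more than $n$ steps before the end. By $(*)$ it is not
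within $2\rho$ of $r_h$. Either $g_l$ is within $n$ steps of $\sigma(g,f)$, or
it is within $\rho$ of a vertex of $r_f$. In the second case that vertex is not
within $\rho$ of $r_h$, so it is within $n$ steps of $\sigma(f,h)$. The same
argument applies to $\sigma(h,g)$. Every other vertex of $L(g,h)$ is at a
bounded distance from one of these vertices, or from $g$ or $h$. So Bowditch's
criterion applies, and $(*)$ shows that all rays have the same limit.
\end{proof}

\subsection{Cayley graphs}

Let $\Lip(g)$ be the infimum of the Lipschitz constants of the elements of the
pseudogroup that contain $g$. This function is submultiplicative. If the
pseudogroup is locally Lipschitz, then $\Lip\le L$ on $S\cup S^{-1}$ for some
$L>1$.

\begin{lemma}\label{l:qg}
\textup{(a)} Suppose that the pseudogroup is locally Lipschitz and that there
are no isolated points. Let $K\subset\G|_X$ be a set of bounded word length on
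which $\Lip\le\mu<1$. Then the sequences $g,\ k_1g,\ k_2k_1g,\dots$ with
$k_i\in K$ are uniform quasi-geodesics.

\textup{(b)} The unit space of a hyperbolic groupoid has no isolated points.
\end{lemma}

\begin{proof}
(a) For $k=k_n\cdots k_1$ we have $1\le\Lip(k)\Lip(k^{-1})\le\mu^nL^{|k|}$.

(b) By compactness there is $r>0$ such that each $s\in S$ extends to a
$\lambda$-contraction defined on $O(\be(s),r)$. Let $x\in X$ be isolated, and
let $x_n$ be the targets of the vertices of a backward path starting at $x$.
Then $O(x_n,r)$ is mapped injectively into $O(x,\lambda^nr)$, so it is a single
point for large $n$. Only finitely many points of $X$ have this property, and a
germ at an isolated point is determined by its origin and target. So the path
has finitely many distinct vertices, and is not a quasi-geodesic.
\end{proof}

\begin{lemma}\label{l:shadow}
Let $\G$ be hyperbolic. The limits of forward paths in $\G(x,S)$ are exactly
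the points of $\partial\G_x$. If $R$ is large enough and a forward path $(g_i)$
converges to $\zeta$, then each set $S^*N_Rg_i$ contains all vertices close
enough to $\zeta$, and each neighborhood of $\zeta$ contains $S^*N_Rg_i$ for
all large $i$.
\end{lemma}

\begin{proof}
A forward path extends backward to a quasi-geodesic line coming from
$\omega_x$, so its limit lies in $\partial\G_x$. Now let $\gamma$ be a
quasi-geodesic line from $\omega_x$ to some $\zeta\in\partial\G_x$, and fix a
vertex of $\gamma$. If $h$ is close enough to $\zeta$, then every backward path
from $h$ passes within a uniform distance of that vertex, because the triangle
$\omega_x,h,\zeta$ is thin. This proves the first claim on $S^*N_Rg_i$. Letting
$h\to\zeta$ and using local finiteness, we obtain in the limit a forward path
that follows $\gamma$ to $\zeta$.

If $h\in S^*N_Rg_i$ and $i$ is large, then some backward path from $h$ passes
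near $g_i$ and afterwards near $g_0$. So $(h|\zeta)$, based at $g_0$, is at
least $|g_ig_0^{-1}|$ minus a constant.
\end{proof}

\subsection{Asymptotic morphisms}

We call $\Phi$ \emph{displacing} if $\en(\Phi(g))\ne\en(g)$ for all vertices $g$
in its domain.

\begin{lemma}\label{l:indep}
Let $\G$ be hyperbolic.

\textup{(a)} The boundaries of the Cayley graphs do not depend on the compact
generating pair. Neither do the boundary germs of asymptotic morphisms, nor
those of displacing ones.

\textup{(b)} No asymptotic morphism defined near $\omega_x$ is displacing.
\end{lemma}

\begin{proof}
(a) Let $X'\supset X$ be compact. Cover it by the domains of finitely many
extendable elements $T$ such that $\wh T$ has range in $X$. Adding to $S$ the
germs from the closures $\overline T$ that lie in $\G|_{X'}$, we get a
generating pair for $X'$. So it suffices to compare pairs with $X\subset X'$.
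Word lengths are bounded on compact sets, so the inclusion
$\G_x^X\subset\G_x^{X'}$ is a quasi-isometry, with coarse inverse $g\mapsto Tg$.

An asymptotic morphism restricts from $X'$ to $X$. Conversely, after shrinking
its domain, it extends from $X$ to $X'$ by $\Phi(g)=\wh T^{-1}\Phi(Tg)$, where
one suitable $T$ is chosen for each new vertex $g$. Conditions (i) and (ii)
hold along every subsequence on which the chosen elements $T$ are constant, and
therefore hold in general. Both operations preserve the displacing property.

(b) Let $g_n=s_ng_{n+1}$ be a backward path, and let $d_n$ be the distance
between $\en(g_n)$ and $\en(\Phi(g_n))$. Condition (ii) for units gives
$d_n\to0$. By (ii) and compactness of $S$, the germs $s_n$ and
$\Phi(g_n)\Phi(g_{n+1})^{-1}$ lie in a common $\lambda$-contraction for large
$n$. Then $d_n\le\lambda d_{n+1}$, and so $d_n=0$ for large $n$.
\end{proof}

\section{Almost free categories}\label{s:free}

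Let $\C$ be almost free. By (C1), an identity is not a product of non-identity
arrows, so $\nu(1)=0$. Clearly $\nu(pq)\ge\nu(p)+\nu(q)$, and consecutive
factors of a longest factorization form a longest factorization of their
product. Every statement that does not assume rigidity has a mirror image for
$\C^\op$.

\subsection{Infinite products}

\begin{lemma}\label{l:div}
Suppose that $ua$ and $q$ are left divisors of one arrow, $\nu(a)\ge2$, and
$\nu(q)\ge\nu(ua)+3$. Then $q=uw$ with $\nu(w)\ge\nu(q)-\nu(ua)-3$.
\end{lemma}

\begin{proof}
Let $q=q_1\cdots q_n$ be a longest factorization, and put $m=\nu(ua)+3$. The
product $q_1\cdots q_{m-2}$ is too long to divide $ua$. So (C2), applied to the
blocks $a$ and $q_{m-1}q_m$, gives $u\le q_1\cdots q_m$.
\end{proof}

Consider infinite products $x=u_1u_2\cdots$ of non-identity arrows. Write
$p\le x$ if $p\le u_1\cdots u_n$ for some $n$, and identify two products when
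they have the same left divisors. We obtain a set $A$. It is the disjoint union
of the non-empty sets $A_v$ of products with range $v$.

Any two divisors of $x$ divide a third one. Hence the sets $uA=\{x:u\le x\}$
form a base of a topology. By cancellation, an arrow $u$ with source $v$
defines a homeomorphism $x\mapsto ux$ from $A_v$ onto $uA$. The mirror
construction gives the space $B=\bigsqcup B_v$ of left-infinite products,
sorted by their sources, with a base of open sets $Bu$.

For $x,y\in A_v$ put $\ell(x,y)=\sup\{\nu(u):u\le x,\ u\le y\}$.

\begin{lemma}\label{l:metric}
If $\ell(x,y)=\infty$, then $x=y$. The space $A$ has a compatible metric $d$
for which every arrow $u$ is a $2^{-\nu(u)/2}$-contraction with locally
Lipschitz inverse.
\end{lemma}

\begin{proof}
Let $ua\le x$ with $\nu(a)\ge2$. By Lemma~\ref{l:div}, if
$\ell(x,y)\ge\nu(ua)+3$, then
\begin{equation}\label{e:lip}
u\le y\qquad\text{and}\qquad\ell(u^{-1}x,u^{-1}y)\ge\ell(x,y)-\nu(ua)-3.
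\end{equation}
This proves the first claim. It also shows that the sets $\{y:\ell(x,y)\ge n\}$
form a base of neighborhoods of $x$.

Suppose that $p$ divides $x$ and $y$, that $q$ divides $y$ and $z$, and that
$\nu(p),\nu(q)\ge n\ge2$. Apply (C2) to the last two factors of longest
factorizations of $p$ and $q$. It gives a common divisor of $p$ and $q$ with
$\nu\ge n-2$. Thus $\ell(x,z)\ge\min\{\ell(x,y),\ell(y,z)\}-2$.

Apply Frink's lemma to $\varrho=2^{-\ell/2}$ on each $A_v$, and let different
sets $A_v$ be at distance $1$. The inequality $\ell(ux,uy)\ge\ell(x,y)+\nu(u)$,
applied to chains, gives the contraction. By \eqref{e:lip}, the map $u^{-1}$ is
Lipschitz on each set $uaA$, and these sets cover $uA$.
\end{proof}

Fix a finite set $E$ of non-identity arrows that contains $E_0$, all
non-identity factors of the arrows in $E_0^6$, and an arrow with each given
source. Let $X\subset A$ and $Y\subset B$ be the sets of infinite products of
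elements of $E$. They are continuous images of compact spaces of sequences, and
hence are compact.

\begin{lemma}\label{l:compact}
Every $x\in A$ has the form $p\,e_1e_2\cdots$ with $e_i\in E_0$. The space $A$
is locally compact, and $aA\subset X$ for all $a\in E_0^6$.
\end{lemma}

\begin{proof}
Let $a\le x$ with $\nu(a)\ge6$. Take longest factorizations $p\,e_1\cdots e_nq$
of longer and longer divisors of $x$. Then $e_i\in E_0$ by (C3). Since
$\nu(pe_1e_2)=3$, Lemma~\ref{l:div} gives $p\le a$. So there are finitely many
possibilities for $p$ and for each $e_i$. A diagonal argument gives a product
$y=p\,e_1e_2\cdots$ with $\ell(x,y)=\infty$, that is, $y=x$. Hence $aA$ lies in
the compact set $\bigcup_{p\le a}pX$. If $a\in E_0^6$, this set lies in $X$.
\end{proof}

\begin{lemma}\label{l:sandwich}
For every finite set $H$ of non-identity arrows there is a finite set $W(H)$ of
arrows with the following property. Suppose that $pab\le f_1f_2\cdots$, where
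$f_i\in H$ and $a,b\in H^2$. Then $pa=f_1\cdots f_jw$ for some $j\ge0$ and
$w\in W(H)$.
\end{lemma}

\begin{proof}
Write $x_j=f_1\cdots f_j$. Let $j$ and $i\ge j$ be the largest indices with
$x_j\le pa$ and $x_i\le pab$. Condition (C2) for the blocks $a$ and
$f_{j+2}f_{j+3}$ gives $p\le x_{j+3}$. In the same way $pa\le x_{i+3}$. If
$i>j+3$, it follows that $f_{j+4}\cdots f_i$ is a factor of $ab$. Thus
$i-j\le\nu(ab)+3$. The arrow $w$ defined by $pa=x_jw$ is a left divisor of
$f_{j+1}\cdots f_{i+3}$, so it belongs to a finite set depending only on $H$.
\end{proof}

\subsection{Hyperbolicity of the groupoid of fractions}

Any two divisors of a point divide a third one, so the germs of the
\emph{fractions} $u'u^{-1}\colon uA\to u'A$ are closed under composition. They
form the groupoid $\G=\G(\C)$. For the rest of this section we assume that $\C$
is left rigid.

A fraction with one unit germ then has $u=u'$. So the non-units form an open
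set, and $\G$ is Hausdorff. Also, $A$ has no isolated points. Indeed, if
$u_1u_2\cdots$ is isolated, then for large $i$ the arrow $u_i$ maps a one-point
set $A_v$ onto a one-point set $A_{v'}$. Some product $u_i\cdots u_j$ is then a
loop that acts trivially, contrary to rigidity.

\begin{lemma}\label{l:absorb}
For every compact $K\subset\G$ there is $n$ with the following property. If
$g\in K$, $p\le\be(g)$, and $\nu(p)\ge n$, then $g\cdot(p,p^{-1}\be(g))$ is a
germ of an arrow, which we denote by $gp$. For a fixed $p$ only finitely many
arrows $gp$ occur.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many fractions $u'u^{-1}$, each restricted to a set $uaA$
with $\nu(a)\ge2$. Let $n$ be the largest of the numbers $\nu(ua)+3$. By
Lemma~\ref{l:div} we have $p=uw$, and then $gp=u'w$.
\end{proof}

\begin{theorem}\label{t:hyp}
The groupoid $\G(\C)$ is hyperbolic.
\end{theorem}

\begin{proof}
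By Lemma~\ref{l:compact}, $X$ contains the open transversal
$\bigcup_{a\in E_0^6}aA$. Let $E'$ be the set of non-identity arrows in
$E\cup W(E)$, and let $S$ be the set of their germs with origin and target in
$X$. Then $S$ is compact and $\be(S)=\en(S)=X$. Condition (1) of
Definition~\ref{d:hyp} holds by Lemma~\ref{l:metric}.

Let $K\subset\G|_X$ be compact, let $n$ be as in Lemma~\ref{l:absorb}, and let
$g\in K$. Suppose that $\be(g)=e_1e_2\cdots$ and $\en(g)=f_1f_2\cdots$, with all
factors in a finite set $H$. For $i\ge n+2$, Lemma~\ref{l:sandwich} with
$p=g\,e_1\cdots e_{i-2}$ gives
\begin{equation}\label{e:ladder}
g\,e_1\cdots e_i=f_1\cdots f_j\,w,\qquad w\in W(H).
\end{equation}

First take $H=E$ and $i=n+2$. Then \eqref{e:ladder} expresses $g$ as a word of
length at most $i+j+1$ in $S\cup S^{-1}$. The left side of \eqref{e:ladder}
takes finitely many values, so $j$ is bounded on $K$. Hence $(S,X)$ is a
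compact generating pair.

Next take $H=E'$ and $K=N_M$. Backward paths from vertices $h$ and $gh$ give
expansions of $\be(g)$ and $\en(g)$ with factors in $E'$. By \eqref{e:ladder},
the $i$th vertex of the first path and the $j$th vertex of the second differ by
a germ of $w$ with origin and target in $X$. These germs form a compact set
that does not depend on $M$. This is condition $(*)$ of Lemma~\ref{l:crit}.
Backward paths are uniform quasi-geodesics by Lemma~\ref{l:qg}(a). So
Lemma~\ref{l:crit} gives conditions (2) and (3).
\end{proof}

\subsection{Boundaries and the dual groupoid}\label{ss:dual}

For $g\in\G_x$ we call $\C g=\{pg:p\in\C\}\subset\G_x$ the \emph{cone} over $g$.
By rigidity, $pg$ determines $p$.

\begin{lemma}\label{l:cone}
Let $g\in\G_x$, $\en(g)\in A_v$, and $\xi\in B_v$. There is a point
$\xi g\in\partial\G_x$ with the following properties, where $p$ runs over the
right divisors of $\xi$.
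\begin{enumerate}
\item Each cone $\C pg$ contains all vertices close enough to $\xi g$, and each
neighborhood of $\xi g$ contains all vertices of some cone $\C pg$.
\item A tame sequence converges to $\xi g$ if and only if it is eventually in
each cone $\C pg$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mirror image of Lemma~\ref{l:compact}, $\xi=\cdots e_2e_1q$ with
$e_i\in E_0$. Absorbing six factors into $q$, we may assume that
$\en(qg)\in X$. Then $g_i=e_i\cdots e_1qg$ is a forward path. Let $\xi g$ be its
limit. It suffices to consider the cones $\C g_i$.

By Lemma~\ref{l:absorb}, for each compact $K\subset\G$ there is $n$ such that
\begin{equation}\label{e:cone}
K\,\C g_{i+n}\subset\C g_i.
\end{equation}
In particular $S^*N_Rg_{i+n}\subset\C g_i$ for suitable $n=n(R)$. Conversely,
let $pg_i$ be a vertex. Write $\en(g_i)=ab\cdots$ and $\en(pg_i)=f_1f_2\cdots$ as
infinite products of elements of $E$, with $a,b\in E^2$.
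Lemma~\ref{l:sandwich} gives
$pg_i=f_1\cdots f_j\,w\,a^{-1}g_i\in S^*N_3g_i$. Now (1) follows from
Lemma~\ref{l:shadow}, and (2) follows from (1) and \eqref{e:cone}.
\end{proof}

It is clear from this description that $(\xi p)g=\xi(pg)$.

\begin{proposition}\label{p:charts}
The maps $\xi\mapsto\xi g$, for $g\in\G_x$, are open embeddings
$B_v\to\partial\G_x$, and their images cover $\partial\G_x$. If $\xi g=\eta h$,
then $\xi=\zeta p$, $\eta=\zeta p'$, and $pg=p'h$ for some $\zeta\in B$ and
$p,p'\in\C$.
\end{proposition}

\begin{proof}
A forward path $e_i\cdots e_1g$ converges to $(\cdots e_2e_1)g$. So the images
cover $\partial\G_x$.

Let $p$ be a right divisor of $\xi$. The set $(Bp)g$ lies in the closure of the
set of vertices of $\C pg$, so the map is continuous by Lemma~\ref{l:cone}(1).
Every boundary point close to $\xi g$ is the limit of a forward path that
enters $\C pg$, and so it belongs to $(Bp)g$. Hence the map is open. If
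$\xi g=\eta g$, then $p'g\in\C pg$ for some right divisor $p'$ of $\eta$, so $p$
is a right divisor of $\eta$. By symmetry, $\xi=\eta$.

Finally, if $\xi g=\eta h$, then $p'h=pg$ for some arrow $p$ and some
factorization $\eta=\zeta p'$. Then $(\zeta p)g=\eta h=\xi g$, so $\xi=\zeta p$.
\end{proof}

\begin{theorem}\label{t:dual}
The dual of $\G(\C)$ consists of the germs of the maps $\xi g\mapsto\xi h$,
where $\en(g)$ and $\en(h)$ lie in the same set $A_v$. Choose germs $g_v$ with
$\en(g_v)\in A_v$ so that the sets $B_vg_v$ are disjoint (units, for example).
Then their union is an open transversal of $\G(\C)^\top$, and the restriction
to it is isomorphic to $\G(\C^\op)$.
\end{theorem}

\begin{proof}
Given $g$ and $h$, put $\Phi(pg)=ph$ for the vertices of $\C g$, and
$\Phi(\xi g)=\xi h$ for $\xi\in B_v$. The domain of $\Phi$ is open. Suppose that
$p_ng\to\xi g$. Then every right divisor of $\xi$ is eventually a right divisor
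of $p_n$. In particular $\nu(p_n)\to\infty$, so the distance between
$\en(p_ng)$ and $\en(p_nh)$ tends to zero. Therefore $p_nh$ is tame and
converges to $\xi h$, which is (i).

Let $k_n\to k$ be as in (ii), and let $k$ be a germ of $u'u^{-1}$. For large
$n$ the element $k_n$ is a germ of the same fraction, and $p_n=uw_n$ by
Lemma~\ref{l:div}. Hence $\Phi(k_np_ng)=u'w_nh$. So
$\Phi(k_np_ng)\Phi(p_ng)^{-1}$ is the germ of $u'u^{-1}$ at $\en(p_nh)$, and it
tends to $k$. Thus $\Phi$ is an asymptotic morphism.

Conversely, let $\Phi$ be an asymptotic morphism defined near
$\zeta\in\partial\G_x$. Then $\Phi(ek)=e\,\Phi(k)$ for all vertices $k$ close
enough to $\zeta$ and all $e\in E$ composable with $k$. Otherwise we could take
counterexamples $k_n\to\zeta$ with the same $e$ and convergent targets, and
contradict (ii). Write $\zeta=(\cdots e_2e_1)g$, where $e_i\in E_0$ and $g$ is a
vertex. Moving $g$ along this path, we may assume that the equality holds for
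all vertices $k$ of $\C g$. Put $h=\Phi(g)$. Then $\Phi(pg)=ph$ for all
products $p$ of elements of $E$. By (i), $\Phi(\xi g)=\xi h$ for all $\xi\in Y$
near $\cdots e_2e_1$. The set $Y$ is a neighborhood of this point, by the mirror
image of Lemma~\ref{l:compact}. This proves the first statement.

The germ of $\xi g\mapsto\xi h$ at a point of $(Bp)g$ does not change when
$(g,h)$ is replaced by $(pg,ph)$. Together with the last statement of
Proposition~\ref{p:charts}, this shows that these germs are closed under
composition. It also shows that a germ going from $B_vg_v$ to $B_{v'}g_{v'}$ can
be represented with $g=pg_v$ and $h=p'g_{v'}$. In the coordinates $B_v$ and
$B_{v'}$ it is then a germ of $\xi p\mapsto\xi p'$, and all such germs occur.
These are the elements of $\G(\C^\op)$. Lastly, each point $\xi g$ is in the
orbit of $\xi g_v$.
\end{proof}

\begin{corollary}\label{c:invariance}
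Let $\G'$ be a hyperbolic groupoid equivalent to $\G(\C)$. For any choice of the
data in Definition~\ref{d:hyp}, its dual is equivalent to $\G(\C^\op)$.
\end{corollary}

\begin{proof}
Regard $\G'$ and $\G(\C)$ as restrictions of one groupoid to open transversals.
By Lemma~\ref{l:indep}(a), their Cayley graphs have the same boundaries and the
same boundary germs of asymptotic morphisms. Since $A$ has no isolated points,
every point $\xi g$ is in the domain of a displacing morphism: take
$pg\mapsto ph$ with $\en(h)\ne\en(g)$. By Lemma~\ref{l:indep}(b), the points
$\omega_x$ of the two groupoids therefore coincide. Right multiplications are
asymptotic morphisms, so restricting the base points $x$ to a transversal does
not change the equivalence class of the dual. Now apply Theorem~\ref{t:dual}.
\end{proof}

\section{The category of a hyperbolic groupoid}\label{s:coding}

In this section $\G$ is any hyperbolic groupoid, and $S,X,d$ are as in
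Definition~\ref{d:hyp}.

\subsection{Words in contractions}

By compactness, there are a compact set $X_1$ in the interior of $X$ and a
number $R_0$ such that every point of $X$ is taken into $X_1$ by an element of
$N_{R_0}$. Fix a compact neighborhood $X_2$ of $X_1$ in the interior of $X$.

Gromov products of elements of $\G_x^X$ will be based at the unit $x$. Put
$D(g)=(g|\omega_{\be(g)})$. Up to a bounded error, this is the distance from
the unit to a backward path starting at $g$. In particular, $D\le R_1$ on
$N_{R_0}S^*N_{R_0}$ for some $R_1$. By \eqref{e:delta},
\begin{equation}\label{e:D}
(g|h)>D(h)+\delta\quad\text{implies}\quad D(g)\le D(h)+\delta.
\end{equation}

A \emph{system} is a finite set $\F$ of extendable $\frac12$-contractions with
domains and ranges in $X$. An \emph{$\F$-word} is a non-empty product of its
elements. By Lemma~\ref{l:qg}, the germs at $x$ of the right subwords of a word
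form a uniform quasi-geodesic. This stays true if we prolong it by a backward
path from the unit $x$. Hence $D$ is bounded on the germs of $\F$-words, and
the length of a germ is comparable to the number of letters in the word.

\begin{lemma}\label{l:words}
\textup{(a)} For every $R$ there are a system $\F$ and $r>0$ such that each
sufficiently long $g\in\G|_{X_2}$ with $D(g)\le R$ is a germ of an $\F$-word
defined on $O(\be(g),r)$.

\textup{(b)} For every system $\F$ there is $r>0$ such that, if two $\F$-words
are defined on an open set $U$ of diameter less than $r$ and have a common germ
at a point of $U$, then they coincide on $U$.
\end{lemma}

\begin{proof}
(a) We have $g=s_1\cdots s_jk$ with $s_i\in S$ and $|k|\le R'$, where
$R'\ge R_0$ depends only on $R$. Choose $m$ with $L^{2R'}\lambda^m<\frac12$. If
$j\ge m$, cut $s_1\cdots s_j$ into blocks of between $m$ and $2m$ letters. At
each cut insert $k_i^{-1}k_i$, where $k_i\in N_{R_0}$ has target in $X_1$. This
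writes $g$ as a product of elements of the compact set
\[
K=\G|_{X_2}\cap N_{R'}(S^m\cup\dots\cup S^{2m})N_{R'},
\]
on which $\Lip<\frac12$. Cover $K$ by a system $\F$. For small $r$, each
$k'\in K$ lies in an element of $\F$ defined on $O(\be(k'),r)$. These elements
are contractions, so their product is defined on $O(\be(g),r)$.

(b) Let $G_i$ $(0\le i\le n)$ and $H_j$ $(0\le j\le m)$ be the right subwords of
the two words, and let $g_i,h_j$ be their germs at the given point. So
$g_n=h_m$. By the Morse lemma, there are indices $j(i)$, with $j(0)=0$ and
$j(n)=m$, such that $|h_{j(i)}g_i^{-1}|\le M$ and $|j(i+1)-j(i)|\le M$. Here $M$
depends only on $\F$. Cover $N_M$ by a finite set $\mathcal T$ of extendable
elements that includes an identity map containing $X$. Choose
$T_i\in\mathcal T$ containing $h_{j(i)}g_i^{-1}$, with $\wh T_0$ and $\wh T_n$
identity maps.

Consider any product of at most $M+3$ elements of $\F\cup\mathcal T$ and their
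inverses. Since $\G$ is Hausdorff, the units in the product of their closures
form a compact set. This set lies in the open set on which the product of their
extensions is the identity. So there is $r>0$, common to all these products,
such that a unit germ at $y \in X$ makes the product of the extensions the identity on
$O(y,r)$.

Apply this to $T_i^{-1}\,(H_{j(i)}H_{j(i+1)}^{-1})\,T_{i+1}\,(G_{i+1}G_i^{-1})$,
with the brackets reduced. This product has a unit germ at $\en(g_i)$, and
$G_i(U)\subset O(\en(g_i),r)$. Hence the equality $H_{j(i)}=\wh T_iG_i$ on $U$
passes from $i$ to $i+1$. For $i=n$ it is the assertion.
\end{proof}

\subsection{Construction of the category}

We make the following choices, in this order.
\begin{itemize}
\item $\F_1$ is a system given by Lemma~\ref{l:words}(a) for $R_1$.
\item $R_2\ge R_1$ bounds $D$ on the germs of $\F_1$-words.
\item $\F$ is the union of $\F_1$ and a system given by Lemma~\ref{l:words}(a)
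for $R_2+\delta$.
\item $\epsilon>0$ is such that the $\epsilon$-neighborhood of $X_1$ lies in
$X_2$, and $2\epsilon$ is less than the two numbers $r$ just obtained and the
number $r$ of Lemma~\ref{l:words}(b) for $\F$.
\item $V\subset X_1$ is a finite $\epsilon/4$-net, and $O_v=O(v,\epsilon)$ for
$v\in V$.
\item $n_0$ is a large integer, depending on the previous choices.
\end{itemize}

Let $\W$ be the category with set of objects $V$ whose non-identity arrows
$v\to v'$ are the maps $O_v\to O_{v'}$ that are restrictions of $\F$-words. By
Lemma~\ref{l:words}(b), \emph{two arrows $v\to v'$ with a common germ are
equal}. Arrows are also injective, so $\W$ is cancellative. It satisfies (C1),
since the length of a germ bounds the number of letters in any word
representing it.

Call an arrow $e\colon v\to v'$ \emph{deep} if it is given by an $\F_1$-word of
at least $n_0$ letters and $e(O_v)\subset O(v',\epsilon/2)$. Let $\C$ consist of
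the identities and of all products $wew'$, where $e$ is deep and $w,w'\in\W$.
This is a subcategory of $\W$. The symbols $\le$ and $\nu$ will refer to $\C$.

Long words have small images. So Lemma~\ref{l:words}(a) gives two ways to
recognize arrows. Let $g\in\G$ and $\be(g)\in O_v$.
\begin{enumerate}
\item[(R1)] If $O(\en(g),\eta)\subset O_{v'}$, $D(g)\le R_2+\delta$, and $|g|$
is large enough in terms of $\eta>0$, then $g$ is a germ of an arrow $v\to v'$
of $\W$.
\item[(R2)] If $d(\en(g),v')\le\epsilon/4$, $D(g)\le R_1$, and $|g|$ is large
enough in terms of $n_0$, then $g$ is a germ of a deep arrow $v\to v'$.
\end{enumerate}

Fix an integer $m$ that is large in terms of $n_0$ and $\epsilon$. Given
$g\in\G|_X$, take every $m$th vertex of a backward path from $g$, and move its
target into $X_1$ by an element of $N_{R_0}$. We get vertices $c_1,c_2,\dots$,
which we call a \emph{marked path} from $g$. Choose $v_i\in V$ within
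$\epsilon/4$ of $\en(c_i)$. Then $D(gc_i^{-1})\le R_1$, and by (R2) the element
$c_ic_{i+1}^{-1}$ is a germ of a deep arrow $e_i\colon v_{i+1}\to v_i$.

\begin{proposition}\label{p:free}
If $n_0$ is large enough, then $\C$ is almost free.
\end{proposition}

\begin{proof}
Cancellation and (C1) are inherited from $\W$. Since $\be(S)=\en(S)=X$, there
are arbitrarily long elements of $N_{R_0}S^*N_{R_0}\cap\G|_{X_1}$ with a given
origin $v\in V$, and with a given target $v$. By (R2), every object is the
source of a deep arrow and the range of one.

\emph{Condition} (C2). Let $paq=p'a'q'$ with $\nu(a),\nu(a')\ge2$. Write
$a=a_1wew_1$, where $a_1$ is a non-identity arrow of $\C$, $e$ is deep, and
$w,w_1\in\W$. Write $a'$ in the same way, with primes. Then $PeQ=P'e'Q'$, where
$P=pa_1w$ and $Q=w_1q$, and similarly with primes. Let $g_0,g_1,g_0',g_1'$ be
the germs of $Q,eQ,Q',e'Q'$ at one point. By symmetry, assume that
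$|g_0'|\le|g_0|$.

These four vertices lie on two quasi-geodesics that start at the unit and have
the same end. So the following holds up to errors independent of $n_0$. The
distance between any two of the vertices is the difference of their lengths.
The numbers $|g_1|-|g_0|$ and $|g_1'|-|g_0'|$ are at least a fixed positive
multiple of $n_0$. Consequently, for $g=g_1g_0'^{-1}$ and $h=g_1'g_0'^{-1}$, the
product $(g|h)$ equals $\min\{|g_1|,|g_1'|\}-|g_0'|$ up to such an error.

So $(g|h)$, and with it $|g|$, is as large as we wish when $n_0$ is large. As
$h$ is a germ of $e'$, we have $D(h)\le R_2$. Hence $D(g)\le R_2+\delta$ by
\eqref{e:D}. The target of $g$ lies in the image of $e$. By (R1) with
$\eta=\epsilon/2$, the element $g$ is a germ of an arrow $u\in\W$ with
$uQ'=eQ$. Cancelling $Q'$ gives $Pu=P'e'$. Therefore $p'a'=p\,(a_1wuw_1')$, and
the last factor belongs to $\C$. That is, $p\le p'a'$.

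\emph{Condition} (C3). It suffices to show that $\nu(aub)\ge4$ for all
non-identity $a,b\in\C$ and all $u\in\C$ outside a fixed finite set. Write
$aub=w\,(ew_0e')\,w'$, where $e,e'$ are deep and $u$ is a factor of
$w_0\in\W$. Let $g$ and $h$ be the germs of $ew_0e'$ and $e'$ at one point. By
excluding finitely many $u$, we make $|g|$ as large as we wish. Take a marked
path from $g$, and write
\[
g=(gc_1^{-1})(c_1c_2^{-1})\cdots(c_4c_5^{-1})\,c_5.
\]
The first factor is a germ of an arrow of $\W$, by (R1) with $\eta=\epsilon/2$.
The next four are germs of deep arrows.

It remains to treat $c_5$. The vertex $h$ lies on a uniform quasi-geodesic from
the unit to $g$, so $(g|h)>R_2+2\delta$ when $n_0$ is large. The vertex $c_5$ is
within $5m+R_0$ of $g$, so $(c_5|g)>R_2+2\delta$ when $|g|$ is large. By
\eqref{e:delta} and \eqref{e:D}, $D(c_5)\le R_2+\delta$. So (R1) applies to
$c_5$ as well. Thus $aub=w_1e_1e_2e_3e_4w_2$ with $w_1,w_2\in\W$, and
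$\nu(aub)\ge4$.
\end{proof}

\begin{theorem}\label{t:coding}
The category $\C$ is left rigid, and $\G$ is equivalent to $\G(\C)$.
\end{theorem}

\begin{proof}
Let $O$ be the disjoint union of the balls $O_v$, and let $\G_O$ be the groupoid
of germs of $\G$ regarded as maps between these balls. It is equivalent to
$\G$, because the balls cover the transversal $X_1$. The category $\C$ acts on
$O$. We identify this action with the action on $A$.

Let $x\in O$, and take a marked path from the unit $x$. Let $g\in\G_O$ have
origin $x$. Then $(gc_i^{-1}|c_i^{-1})\ge|c_i|-|g|\to\infty$, so
$D(gc_i^{-1})\le R_1+\delta$ for large $i$ by \eqref{e:D}. By (R1),
$gc_i^{-1}$ is a germ of an arrow $u_i(g)\in\W$ with source $v_i$ for all large
$i$. Comparing germs gives $u_{i+1}(g)=u_i(g)e_i$. So these arrows belong to
$\C$ for large $i$.

Put $r_i=u_i(x)$, and define $\pi(x)=r_ie_ie_{i+1}\cdots\in A$. If $x$ lies in
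the image $p(O)$ of an arrow $p\in\C$, then $p\,u_i(g)=r_i$ for $g=(p^{-1},x)$.
Conversely, $p\le r_i$ implies $x\in p(O)$. Thus
\[
p\le\pi(x)\quad\text{if and only if}\quad x\in p(O).
\]
The open sets $r_i(O)$ shrink to $x$. So the sets $p(O)$ form a base of the
topology of $O$, and $\pi$ is a topological embedding.

The image of a non-identity arrow of $\C$ has compact closure in $O$. Hence,
for any $y=u_1u_2\cdots\in A$, the sets $u_1\cdots u_n(O)$ have a common point
$x$. Then $\ell(y,\pi(x))=\infty$, so $y=\pi(x)$. In the same way
$\pi(px)=p\,\pi(x)$, because both sides are divisible by all $pr_i$. So $\pi$ is
an equivariant homeomorphism, and $\C$ is left rigid. Finally, $g$ is a germ of
the fraction $u_i(g)r_i^{-1}$. Therefore $\G_O\cong\G(\C)$.
\end{proof}

\section{Duality}\label{s:duality}

In the next two subsections $\C$ is a left rigid almost free category. Suppose
that it is not right rigid. Then two distinct arrows agree on some set $Bp$.
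Multiplying them by $p$ on the left, we get arrows $u\ne u'$, with a common
source and a common range $v$, such that
\begin{equation}\label{e:bad}
\xi u=\xi u'\qquad\text{for all }\xi\in B_v.
\end{equation}

\subsection{Minimal groupoids}

Call $\C$ \emph{strongly connected} if there is an arrow from every object to
every object.

\begin{proposition}\label{p:min}
The groupoid $\G(\C)$ is minimal if and only if $\C$ is strongly connected. In
this case $\C$ is right rigid.
\end{proposition}

\begin{proof}
If $\C$ is strongly connected, then every set $pA$ contains a point $pqx$ of
the orbit of any given $x$. Conversely, from any object there is an arrow to an
object $v_0$ that carries a non-identity loop $c$. If $\G(\C)$ is minimal, then
the orbit of $ccc\cdots$ meets each $A_{v'}$. So $p'p^{-1}ccc\cdots\in A_{v'}$ for
some $p,p'$, where $c^n=pw$. Then $p'w$ is an arrow from $v_0$ to $v'$.

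Now suppose that $\C$ is strongly connected and that \eqref{e:bad} holds. For
each object fix an arrow $q$ from $v$ to it with $\nu(q)\ge2$. The mirror image
of Lemma~\ref{l:div} gives $\nu(tqu)\le\nu(tq)+\nu(qu)+3$ for every $t$. So
there is a constant $C$ such that both $\nu(tqu)$ and $\nu(tqu')$ are at most
$\nu(tq)+C$. Put $m=C+5$.

Let $z=e_1e_2\cdots\in X$, where $e_i\in E$. Take $n\ge2m$, and put
$t_i=e_{i+1}\cdots e_nq$ with the appropriate $q$. By \eqref{e:bad}, all the
arrows $t_iu$ and $t_iu'$ are right divisors of one point of $B$. Moreover,
\[
\nu(t_iu')\ge\nu(t_{i+m-2})+m-2\ge\nu(t_{i+m-2}u)+3\qquad(0\le i\le m).
\]
By the mirror image of Lemma~\ref{l:div}, $t_{i+m}u$ is a right divisor of
$t_iu'$. The same holds with $u$ and $u'$ exchanged. Hence
\[
t_0u=w\,t_mu,\qquad t_0u'=w'\,t_mu,
\]
where $w=e_1\cdots e_m$ and $w'\le e_1\cdots e_{2m}$. Here $w\ne w'$, since
$u\ne u'$.

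Apply both equalities to a fixed point of $A$, and let $n\to\infty$ along a
subsequence on which $w'$ is constant. We get $z=wy=w'y$, where
$y=e_{m+1}e_{m+2}\cdots\in X$. Thus $X$ is covered by finitely many compact sets
of the form $w\{y\in X:wy=w'y\}$ with $w\ne w'$. By left rigidity these sets are
nowhere dense. This is impossible, since $X$ has non-empty interior.
\end{proof}

\subsection{Locally diagonal groupoids}\label{ss:diag}

We recall the more general hypothesis of Theorem~\ref{t:main}
from~\cite[\S\S2.5, 3.6, 3.7]{N}. The union $\partial\G=\bigsqcup\partial\G_x$
has a canonical local product structure. One direction is given by the fibers
$\partial\G_x$. The other is given by moving the base point $y$ in a limit
$\lim(F_n\cdots F_1F,y)$, where the $F_i$ come from a finite set of
contractions covering the generators. The \emph{geodesic quasi-flow} is the
groupoid of the right action of $\G$ on $\partial\G$, and it preserves this
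structure. It is \emph{locally diagonal} if some open transversal is covered by
open rectangles with the following property: an element with origin and target
in one rectangle is a unit as soon as one of its two projections is a unit.
This property passes to equivalent groupoids, by transporting the rectangles.

For $\G(\C)$ the contractions can be taken to be arrows. So the maps
$(x,\xi)\mapsto\xi x$ identify the sets $A_v\times B_v$ with rectangles, and
these cover an open transversal. By Proposition~\ref{p:charts}, the elements of
the quasi-flow between them are the germs of the maps
\begin{equation}\label{e:flow}
(px,\xi)\mapsto(p'x,\xi'),\qquad\text{where }\xi p=\xi'p'.
\end{equation}
Their projections to $A$ generate $\G(\C)$, and their projections to $B$
generate $\G(\C^\op)$. In particular, the definition of the dual as a
projection of the quasi-flow, given in~\cite[\S4.5]{N}, yields the same
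groupoid as Theorem~\ref{t:dual}.

\begin{proposition}\label{p:diag}
The geodesic quasi-flow of $\G(\C)$ is locally diagonal if and only if $\C$ is
right rigid.
\end{proposition}

\begin{proof}
If $\C$ is rigid on both sides and a projection of a germ of \eqref{e:flow} is
a unit, then $p=p'$. So the rectangles $A_v\times B_v$ have the required
property.

Conversely, suppose that \eqref{e:bad} holds. Take $\cdots e_2e_1q\in B_v$ with
$e_i\in E_0$. Put $p_n=e_n\cdots e_1q$ and $\xi_n=\cdots e_{n+2}e_{n+1}\in Y$, and
fix $x\in A$ in the domain of $u$. The fraction $(p_nu')(p_nu)^{-1}$ gives an
element of the quasi-flow from $(p_nux,\xi_n)$ to $(p_nu'x,\xi_n)$. Its
projection to $B$ is a unit by \eqref{e:bad}, but by left rigidity the element
itself is not. For $n\ge6$ both points lie in $X\times Y$, and along a
subsequence they converge to a common limit.

Given any covering of an open transversal by open rectangles, move this limit
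into one of the rectangles by a local homeomorphism of the quasi-flow.
Conjugation by it preserves the local product structure. For large $n$ in the subsequence we
obtain non-units that have origin and target in that rectangle and have a unit
projection. So the quasi-flow is not locally diagonal.
\end{proof}

\subsection{The duality theorem}

Theorem~\ref{t:cat} is the combination of Theorems~\ref{t:hyp}, \ref{t:dual},
and~\ref{t:coding} with Propositions~\ref{p:min} and~\ref{p:diag}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:coding}, $\G$ is equivalent to $\G(\C)$ for a left rigid
almost free category $\C$. By Proposition~\ref{p:min} or~\ref{p:diag}, $\C$ is
also right rigid. So $\C^\op$ is almost free and rigid on both sides.

By Theorem~\ref{t:dual} and the proof of Corollary~\ref{c:invariance}, the
restriction of $\G^\top$ to an open transversal is isomorphic to $\G(\C^\op)$.
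This restriction is hyperbolic by Theorem~\ref{t:hyp}. The same generating pair
and metric show that $\G^\top$ is hyperbolic. Its quasi-flow is locally diagonal
by Proposition~\ref{p:diag}. Applying Corollary~\ref{c:invariance} to $\C^\op$,
we get the equivalences
\[
(\G^\top)^\top\sim\G\bigl((\C^\op)^\op\bigr)=\G(\C)\sim\G.
\]

Finally, let $\G$ be minimal. Then $\C$ and $\C^\op$ are strongly connected, so
$\G^\top$ is minimal and each $\partial\G_x$ is an open transversal of it. This
transversal has no isolated points, so it contains disjoint non-empty open sets
indexed by the objects $v$. Each of them contains some $B_{v'}g$, and hence
$B_v(qg)$ for an arrow $q\colon v'\to v$. So the sets $B_vg_v$ of
Theorem~\ref{t:dual} can be chosen inside $\partial\G_x$, and the preceding
paragraph applies to the restriction of $\G^\top$ to $\partial\G_x$.
\end{proof}

\section{Examples}

Both dualities below appear in~\cite{N}. We only exhibit the categories.

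\begin{examp}
Let $\C$ be the category of paths in a finite directed graph without sources
and sinks. Then $\nu$ is the length of a path and $E_0$ is the set of edges.
Condition (C2) holds because any two initial segments of a path are comparable.
The spaces $A$ and $B$ are the one-sided shifts of the graph and of its
reverse. The category is rigid on both sides when these spaces have no isolated
points.
\end{examp}

\begin{examp}
Let $I=(-1,1)$, and let $\C$ be the monoid consisting of the identity and the
maps $x\mapsto(x+j)/2^n$ with integers $n\ge1$ and $|j|\le2^n-2$. For $p\ne q$
we have $p\le q$ exactly when $\overline{q(I)}\subset p(I)$.

If $\nu(a)\ge2$, then the distance from $a(I)$ to the ends of $I$ exceeds the
length of $a(I)$. Hence, of two intersecting intervals $pa(I)$ and $p'a'(I)$,
the shorter one has its closure in $p(I)$ or $p'(I)$, whichever contains the
longer one. This is (C2). If $u$ has exponent $n\ge8$ and $a,b\ne1$, then three
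right factors of the form $(x+j)/4$ can be split off from $aub$, leaving a
non-identity element of $\C$. This gives (C3).

Here $A=I$, and $B$ is the ring of dyadic integers, on which the map
$(x+j)/2^n$ acts by $\xi\mapsto2^n\xi+j$. We recover the duality between the
groupoids generated by $x\mapsto x+1$ and $x\mapsto2x$ on the real line and on
the dyadic integers.
\end{examp}

\end{document}
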